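\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\NP{\mathsf{NP}}
\def\Co{\mathsf{Co}}
\def\NE{\mathsf{NE}}
\def\NEXP{\mathsf{NEXP}}
\def\disj{\mathsf{Disj}}
\def\tfnp{\mathsf{TFNP}}
\def\sat{\mathsf{SAT}}
\def\taut{\mathsf{TAUT}}
\def\con{\mathsf{CON}}
\def\conN{\mathsf{CON^N}}
\def\rfn{\mathsf{RFN_1}}
\def\rfnN{\mathsf{RFN^N_1}}
\def\hit{\mathsf{HIT}}
\def\s{\mathsf{S^1_2}}
\def\EA{\mathsf{EA}}
\def\C{\mathcal{C}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\Y{\mathcal{Y}}
\def\T{\mathcal{T}}
\def\Gexp{\Gamma^{\exp}}

\title{A lower bound hypothesis that implies the conjectures about incompleteness in the finite domain}
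\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Pudl\'ak's main conjectures from a lower bound hypothesis for nondeterministic exponential time. There are three groups of results.
\begin{enumerate}
\item If there is a complete disjoint $\NP$ pair, then every very sparse $\Co\NEXP$ set is contained in a sparse $\NEXP$ set at infinitely many lengths. The dual statement holds for disjoint $\Co\NP$ pairs. Hence the hypothesis that such coverings do not always exist implies the strongest conjectures of both branches of Pudl\'ak's diagram. In particular, it excludes optimal proof systems and complete problems for $\tfnp$. No oracle is involved.
\item An effective form of the hypothesis gives a computable jump operator. A consistent theory $T$ that proves this lower bound has no polynomial size proofs of the finite consistency of $T+Con_T$.
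\item The hypothesis, including its effective form, holds relative to a random oracle. Relative to another oracle, the corresponding hypothesis about exact computation holds while a complete disjoint $\NP$ pair exists.
\end{enumerate}
\end{abstract}

\section{Introduction}

Kraj\'\i\v{c}ek and Pudl\'ak \cite{kp89} asked whether there is an optimal propositional proof system, and Razborov \cite{ra94} asked whether there is a complete disjoint $\NP$ pair. Pudl\'ak \cite{pu17} conjectured negative answers to these and several related questions, and explained them as finite forms of incompleteness. His conjectures lie on two branches. At the top of one is the nonexistence of a complete disjoint $\NP$ pair, and at the top of the other is the nonexistence of a complete disjoint $\Co\NP$ pair. He asked for a general conjecture from which both branches follow.

Most later work concerns oracles. Khaniki \cite{kh22} separated the two branches, further separations appear in \cite{do20,dg19}, and both top conjectures hold relative to the oracle of \cite{eeg22}. Much less is known about deriving the conjectures from hardness assumptions. Several assumptions give a pair that is hard to separate \cite{gssz04,flm09}, but this does not exclude a hardest pair. Chen and Flum \cite{cf10} use a hardness assumption to exclude proof systems that are p-optimal in an effective sense. The usual separations cannot suffice for a relativizing proof: there are oracles with optimal proof systems relative to which the polynomial hierarchy is infinite \cite{eg26a}, or $\mathsf{NEE}\neq\mathsf{CoNEE}$ \cite{dg19}.

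We propose a hypothesis $\hit$ that mentions no promise class, reduction or theory. It says that each of $\NEXP$ and $\Co\NEXP$ contains a very sparse set that small sets of the other class fail to cover, at almost all lengths in some easily recognized set. In section 3 we prove that $\hit$ implies both top conjectures, and therefore all conjectures of the diagram. As far as we know, neither top conjecture was previously derived from a lower bound for ordinary complexity classes. The conclusion is conditional, as one must expect, since each conjecture implies $\mathsf{P}\neq\NP$. The hypothesis itself is new.

The difficulty in such a proof is to diagonalize against all reductions while keeping a pair disjoint. We observe that any function into a disjoint pair, whether or not it is a correct reduction, defines an intersecting family of sets. The hypothesis shows that a suitable subfamily has larger intersections, and we express this fact as the disjointness of a new pair. A correct reduction lets us repeat the step until the intersections are larger than the sets. This count resembles the proof of the second incompleteness theorem by Kritchman and Raz \cite{kr10}.

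In section 4 we apply the construction to Pudl\'ak's finite version of that theorem \cite{pu86,pu17}, and to the existence of computable jump operators, which is studied in \cite{kh24,eg26b}. In section 5 we give evidence for the hypothesis and show that its form matters.

\section{Preliminaries}

For a language $L$ we write $L_n=L\cap\{0,1\}^n$. Logarithms are in base two. Tuples $\langle\cdot\rangle$ are coded with linear overhead. We fix two standard effective enumerations, in which every program occurs with arbitrarily large indices.
\begin{enumerate}
\item $F_1,F_2,\dots$ lists the poly time functions. On input $x$, $F_e$ is stopped after $(|x|+2)^e$ steps. A universal machine simulates it with polynomial overhead.
\item $N_1,N_2,\dots$ lists the $\NEXP$ machines. On inputs of length $n$, $N_i$ is stopped after $2^{n^i+i}$ steps.
\end{enumerate}

\subsection{Disjoint pairs and proof systems}

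Let $\Gamma\in\{\NP,\Co\NP\}$, and let $\Gexp$ be $\NEXP$ or $\Co\NEXP$ respectively. The class $\disj\Gamma$ consists of the pairs of disjoint sets in $\Gamma$.

\begin{definition}
A pair $(A_0,A_1)$ reduces to $(U_0,U_1)$ iff some poly time function maps $A_0$ into $U_0$ and $A_1$ into $U_1$. A pair in $\disj\Gamma$ is complete iff every pair in $\disj\Gamma$ reduces to it. The conjecture $\disj\Gamma_c$ says that there is no complete pair.
\end{definition}

A proof system for a set is a poly time function onto that set. A system $P$ simulates $Q$ if $P$-proofs need to be at most polynomially longer than $Q$-proofs. It p-simulates $Q$ if the proofs can be translated in poly time. It is optimal (p-optimal) if it simulates (p-simulates) every system for the same set.

We use the names of \cite{kh22} for the other conjectures. $\conN$ and $\con$ say that $\taut$ has no optimal and no p-optimal proof system, respectively. By \cite{kh22}, the reflection conjectures $\rfnN$ and $\rfn$ are equivalent to the same two statements for $\Sigma^q_1$-$\taut$. Finally, $\sat_c$ says that $\sat$ has no p-optimal proof system, and $\tfnp_c$ says that there is no complete total $\NP$ search problem. Figure \ref{fig} shows the known implications; see \cite{pu17}.

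\begin{figure}[h]
\[
\xymatrix@C=8mm@R=5mm{
\disj\NP_c\ar[d]&&\disj\Co\NP_c\ar[d]\\
\conN\ar[d]\ar[rd]&&\tfnp_c\ar[d]\\
\rfnN\ar[rd]&\con\ar[d]&\sat_c\ar[ld]\\
&\rfn&
}
\]
\caption{The two branches}\label{fig}
\end{figure}

\subsection{Finite consistency}

Let $\T$ be the class of consistent theories that contain Buss's theory $\s$, are in its language, and have poly time decidable axioms. We write $\bar n$ for the binary numeral of $n$. The formula $Con_T(x)$ says that no $T$-proof of a contradiction has length at most $x$, and $Con_T$ is $\forall x\,Con_T(x)$. Pudl\'ak conjectured that for every $T\in\T$ the sentences $Con_{T+Con_T}(\bar n)$ have no $T$-proofs of size polynomial in $n$.

A \emph{computable jump operator} is an algorithm that, given a clocked program for a proof system $P$ for $\taut$, returns a program for a proof system for $\taut$ that $P$ does not simulate. Khaniki \cite{kh24} showed that its existence is equivalent to a weak form of Pudl\'ak's conjecture.

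Elementary arithmetic $\EA$ is $\s$ together with the totality of exponentiation. Put $2^x_0=x$ and $2^x_{k+1}=2^{2^x_k}$. We need two standard facts.

\begin{theorem}\label{known}
Let $T\in\T$.
\begin{enumerate}
\item (\cite{bu86}) For every $\Sigma^b_1$ formula $\phi$ there is a polynomial $p$ such that the following is true and provable in $T$: for all $x$, if $\phi(x)$, then $\phi(\bar x)$ has a $T$-proof of length at most $p(|x|)$.
\item (Shortening of cuts; see \cite{pu85,wp87,hp93}.) For every $k$ there is a polynomial $p$ such that $T$ proves: for all $x$, the sentence ``$2^{\bar x}_k$ exists'' has a $T$-proof of length at most $p(|x|)$.
\end{enumerate}
\end{theorem}

\subsection{The hypothesis}

\begin{definition}
A \emph{scale} is a pair $(I,m)$, where $I\subseteq\N$ is infinite and $m:\N\to\N$ satisfies $m(n)\to\infty$ and $m(n)=o(\log n)$. Both must be computable in time polynomial in $n$. With respect to a scale,
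\begin{enumerate}
\item $L$ is \emph{very sparse} iff $|L_n|\leq m(n)$ for all $n\in I$,
\item $Z$ is \emph{small} iff $|Z_n|\leq 5^{m(n)}$ for all $n$.
\end{enumerate}
\end{definition}

A small set has $n^{o(1)}$ strings of length $n$, so it is sparse in the usual sense.

\begin{definition}
Let $\C\in\{\NEXP,\Co\NEXP\}$. The statement $\hit(\C)$ says that there are a scale $(I,m)$ and a very sparse $L\in\C$ such that, for every small $Z\in\Co\C$,
\[
L_n\not\subseteq Z\quad\text{for all but finitely many } n\in I.
\]
The hypothesis $\hit$ says that this holds for both classes.
\end{definition}

Thus $L$ is a hitting set for those sets of its own class that contain nearly all strings. For example, $\hit(\NEXP)$ provides explicit lists of $2^n$ formulas, at most $m(n)$ of them satisfiable. It asserts that a nondeterministic algorithm that declares all but $5^{m(n)}$ of them unsatisfiable must make a mistake. This is similar in spirit to Rudich's demi-bits \cite{ru97} and to Kraj\'\i\v{c}ek's conjecture on generators \cite{kr24}, although here the adversaries are uniform and the hitting set is much smaller.

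The set $I$ only makes the hypothesis weaker. We include it because a machine that knows $|L_n|$ can complement $L_n$, and a guess of this number should be right by chance only finitely often.

Some lower bound for very sparse sets is necessary for the left branch. This is a variant of the arguments of \cite{kp89,kmt03}.

\begin{proposition}
If $\conN$ holds, then for every scale there is a very sparse set in $\Co\NE\setminus\NE$.
\end{proposition}
\begin{proof}
Put the $e$-th string of length $n$ into $L$ iff $e\leq m(n)$ and $F_e(\pi)$ is a tautology whenever $(|\pi|+2)^e\leq 2^n$. Then $L$ is very sparse and belongs to $\Co\NE$. Suppose $L\in\NE$. As a proof of $F_e(\pi)$, accept $\langle e,\pi,0^{2^n},w\rangle$, where $(|\pi|+2)^e\leq 2^n$ and $w$ certifies that the $e$-th string of length $n$ is in $L$. If $F_e$ is a proof system for $\taut$, we can take $n=O(\log(|\pi|+2))$. Hence this system is optimal.
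\end{proof}

\section{Very sparse sets and existence of complete pairs}

In this section we prove the main theorem.

\begin{theorem}\label{main}
Let $\Gamma\in\{\NP,\Co\NP\}$, and suppose that $\disj\Gamma$ has a complete pair. Then for every scale $(I,m)$ and every very sparse $L\in\Co\Gexp$ there is a small $Z\in\Gexp$ such that $L_n\subseteq Z$ for infinitely many $n\in I$.
\end{theorem}

\subsection{Intersecting families}

A family $\B$ of sets is \emph{$t$-intersecting} iff $|Y\cap Y'|\geq t$ for all $Y,Y'\in\B$, including the case $Y=Y'$. Its \emph{kernel} is
\[
\ker_t(\B)=\bigcup\{Y\cap Y' : Y,Y'\in\B,\ |Y\cap Y'|=t\}.
\]
In particular $\ker_0(\B)=\varnothing$. We need a bound on the kernel that does not depend on the ground set. Bounds of this kind are classical \cite{el75}. The following one is a weak form of the set pair inequalities of Bollob\'as \cite{bo65} and F\"uredi \cite{fu84}.

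\begin{lemma}\label{kernel}
Let $\B$ be a $t$-intersecting family of subsets of a finite set, each of size at most $m$. Then $|\ker_t(\B)|\leq m4^m$.
\end{lemma}
\begin{proof}
For $j=1,2,\dots$, as long as possible, choose
\[
x_j\in\ker_t(\B)\setminus(Y'_1\cup\dots\cup Y'_{j-1}),
\]
and then choose $Y_j,Y'_j\in\B$ with $x_j\in Y_j\cap Y'_j$ and $|Y_j\cap Y'_j|=t$. Suppose this stops after $r$ steps. The sets $Y'_j$ cover the kernel, so it is enough to show $r\leq4^m$.

Color the points red or blue independently and uniformly. Let $E_j$ be the event that all points of $Y_j\setminus\{x_j\}$ are red and all other points of $Y'_j$ are blue. It prescribes at most $2m$ colors, so its probability is at least $4^{-m}$.

Let $i<j$. If $E_i$ holds, then $Y'_i$ has exactly $t-1$ red points. If $E_j$ holds, then all of $Y'_i\cap Y_j$ is red, because $x_j\notin Y'_i$. In that case $Y'_i$ has at least $t$ red points. So the events are pairwise disjoint, and $r\leq4^m$.
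\end{proof}

\subsection{The construction}\label{construction}

Fix a scale $(I,m)$, a very sparse $L\in\Co\Gexp$, and sets $U_0,U_1\in\Gamma$. By \emph{$\Gamma$-time} we mean nondeterministic time if $\Gamma=\NP$, and co-nondeterministic time if $\Gamma=\Co\NP$. In either case, a conjunction or disjunction of conditions can be evaluated in $\Gamma$-time polynomial in the sum of their $\Gamma$-times. Choose an integer $b\geq2$ such that the complement of $L$ is in $\Gamma$-time $2^{O(n^b)}$.

We write $m$ for $m(n)$. Call $e\geq 1$ \emph{active} at $n$ iff
\[
m\geq60,\qquad e\leq m,\qquad (2e)^{m+1}\leq n.
\]
Since $m\to\infty$ and $m=o(\log n)$, every $e$ is active at all large $n$.

Let $e$ be active at $n$. Let $\Y_n$ be the family of subsets of $\{0,1\}^n$ with at most $m$ elements, coded as sorted lists. Then $|\Y_n|\leq2^{n^2}$. For $0\leq t\leq m+1$ and $Y,Y'\in\Y_n$ put
\[
s_t=2^{n^b(2e)^t},\qquad q_t(Y,Y')=\langle1^n,e,t,Y,Y',0^{s_t}\rangle.
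\]
The dependence on $n$ and $e$ is suppressed in the notation. We have $s_t\leq2^{n^{b+1}}$ and $|q_t(Y,Y')|+2\leq s_t^2$. Consequently, for $t\leq m$,
\begin{equation}\label{time}
F_e\text{ makes at most }s_t^{2e}=s_{t+1}\text{ steps on }q_t(Y,Y').
\end{equation}

Let $\B_t$ be the family of all $Y\in\Y_n$ such that, for every $Y'\in\Y_n$ with $|Y\cap Y'|<t$,
\begin{equation}\label{family}
F_e(q_t(Y,Y'))\in U_0\quad\text{and}\quad F_e(q_t(Y',Y))\in U_1.
\end{equation}
Thus $\B_0=\Y_n$. Define the language $Z$ by
\[
Z_n=\bigcup_{e\text{ active at }n}\ \bigcup_{t=0}^{m}\ker_t(\B_t).
\]

Next, for $1\leq t\leq m+1$ let
\[
\D_t=\{Y\in\B_{t-1}:L_n\subseteq Y\}.
\]
Let $I'\subseteq I$ be decidable in time polynomial in $n$. Call $q_t(Y,Y')$ an \emph{instance} iff $n\in I'$, $e$ is active at $n$, $1\leq t\leq m+1$, and $|Y\cap Y'|<t$. Define
\begin{align*}
A_0&=\{\text{instances }q_t(Y,Y') : Y\in\D_t\},\\
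A_1&=\{\text{instances }q_t(Y,Y') : Y'\in\D_t\}.
\end{align*}
Note that $Z$ does not depend on $I'$, so we may choose $I'$ after $Z$.

\begin{lemma}\label{complexity}
$Z\in\Gexp$ and $A_0,A_1\in\Gamma$.
\end{lemma}
\begin{proof}
Let $t\leq m$. The condition $Y\in\B_t$ is a conjunction of at most $2\cdot2^{n^2}$ membership conditions for $U_0$ and $U_1$. By \eqref{time}, the strings involved have length at most $s_{t+1}$ and are computable in time polynomial in $s_{t+1}$. So $Y\in\B_t$ is decidable in $\Gamma$-time polynomial in $s_{t+1}$. The polynomial does not depend on $n$, $e$ or $t$.

Membership in $Z_n$ is a disjunction, over $e,t,Y,Y'$, of conjunctions of two such conditions. Since $s_{t+1}\leq2^{n^{b+1}}$, we get $Z\in\Gexp$.

Instances can be recognized in poly time, and an instance with parameter $t$ has length at least $s_t$. Membership in $\B_{t-1}$ takes $\Gamma$-time polynomial in $s_t$. The condition $L_n\subseteq Y$ is the conjunction of $x\notin L$ over $x\in\{0,1\}^n\setminus Y$. It takes $\Gamma$-time $2^{O(n^b)}$, which is also polynomial in $s_t$. Hence $A_0,A_1\in\Gamma$.
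\end{proof}

\begin{lemma}\label{small}
If $U_0\cap U_1=\varnothing$, then every $\B_t$ is $t$-intersecting and $Z$ is small.
\end{lemma}
\begin{proof}
Suppose $Y,Y'\in\B_t$ and $|Y\cap Y'|<t$. Condition \eqref{family} for $Y$ gives $F_e(q_t(Y,Y'))\in U_0$. The same condition for $Y'$ puts this string into $U_1$, a contradiction.

If no index is active at $n$, then $Z_n=\varnothing$. Otherwise $m\geq60$, and lemma \ref{kernel} gives $|Z_n|\leq m^34^m\leq5^m$.
\end{proof}

\begin{lemma}\label{disjoint}
If $U_0\cap U_1=\varnothing$ and $L_n\not\subseteq Z$ for all $n\in I'$, then $A_0\cap A_1=\varnothing$.
\end{lemma}
\begin{proof}
Suppose $q_t(Y,Y')\in A_0\cap A_1$. Then $Y,Y'\in\B_{t-1}$, so $|Y\cap Y'|\geq t-1$ by lemma \ref{small}. As the string is an instance, $|Y\cap Y'|=t-1$. Both sets contain $L_n$. Therefore
\[
L_n\subseteq Y\cap Y'\subseteq\ker_{t-1}(\B_{t-1})\subseteq Z,
\]
although $n\in I'$.
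\end{proof}

\begin{lemma}\label{noreduction}
If $U_0\cap U_1=\varnothing$ and $I'$ is infinite, then $(A_0,A_1)$ does not reduce to $(U_0,U_1)$.
\end{lemma}
\begin{proof}
Suppose $F_e$ is a reduction. Choose $n\in I'$ at which $e$ is active. For these $e$ and $n$ we show by induction that $L_n\in\B_t$ for all $t\leq m+1$.

Since $L$ is very sparse, $L_n\in\Y_n=\B_0$. Suppose $L_n\in\B_{t-1}$. Then $L_n\in\D_t$. So for every $Y'\in\Y_n$ with $|L_n\cap Y'|<t$ we have
\[
q_t(L_n,Y')\in A_0\quad\text{and}\quad q_t(Y',L_n)\in A_1.
\]
Applying the reduction gives \eqref{family} for $Y=L_n$. Hence $L_n\in\B_t$.

By lemma \ref{small}, $\B_{m+1}$ is $(m+1)$-intersecting. Thus $|L_n|=|L_n\cap L_n|\geq m+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply the construction to a complete pair $(U_0,U_1)$. The set $Z$ is small and belongs to $\Gexp$. Suppose that $L_n\not\subseteq Z$ for all $n\in I$ with $n\geq n_0$, and let $I'$ be the set of these $n$. By lemmas \ref{complexity} and \ref{disjoint}, $(A_0,A_1)\in\disj\Gamma$. By lemma \ref{noreduction}, this pair does not reduce to $(U_0,U_1)$, which contradicts completeness.
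\end{proof}

\begin{corollary}\label{all}
The following implications hold:
\begin{enumerate}
\item $\hit(\Co\NEXP)$ implies $\disj\NP_c$.
\item $\hit(\NEXP)$ implies $\disj\Co\NP_c$.
\item $\hit$ implies every conjecture in figure \ref{fig}.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two parts are theorem \ref{main} for $\Gamma=\NP$ and $\Gamma=\Co\NP$. The third follows from the implications in the figure.
\end{proof}

\section{Provable lower bounds and finite consistency}

The only ineffective step in the proof of theorem \ref{main} is the choice of $n_0$. It disappears if the lower bound says which machines fail at each length. For $\C\in\{\NEXP,\Co\NEXP\}$, let $Z^i$ be the $i$-th set in $\Co\C$. That is, $Z^i$ is the language of $N_i$ if $\C=\Co\NEXP$, and its complement if $\C=\NEXP$.

\begin{definition}\label{effective}
Let $(I,m)$ be a scale and let $L\in\C$ be very sparse. Let $g(n)\leq n$ be computable in time polynomial in $n$ and tend to infinity. The associated \emph{hitting sentence for $\C$} is
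\[
\forall n\in I\ \forall i\leq g(n)\ \bigl(|Z^i_n|\leq5^{m(n)}\to L_n\not\subseteq Z^i\bigr).
\]
We say that $\hit(\C)$ \emph{holds effectively} iff some hitting sentence for $\C$ is true.
\end{definition}

The effective form implies $\hit(\C)$. The matrix of a hitting sentence is an elementary predicate, so we formalize it in the usual way as a $\Pi_1$ sentence.

\begin{theorem}\label{jump}
If $\hit(\Co\NEXP)$ holds effectively, then there is a computable jump operator.
\end{theorem}
\begin{proof}
Given a proof system $P$, take its canonical pair \cite{ra94}:
\begin{align*}
U_0&=\{\langle\tau,0^s\rangle:\tau\text{ is not a tautology}\},\\
U_1&=\{\langle\tau,0^s\rangle:\tau\text{ has a $P$-proof of length at most }s\}.
\end{align*}
Apply section \ref{construction} with $\Gamma=\NP$. From the program for $P$ we compute an index $i$ with $Z=Z^i$. Put $I'=\{n\in I:g(n)\geq i\}$, and compute $\NP$ machines for $A_0$ and $A_1$. These sets are disjoint by the hitting sentence and lemmas \ref{small} and \ref{disjoint}.

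Let $\tau_x$ be the Cook--Levin formula that is a tautology iff $x\notin A_0$. Let $Q$ extend $P$ by accepting $x$, together with a witness for $x\in A_1$, as a proof of $\tau_x$. Then $Q$ is a proof system for $\taut$, and its program is computable from that of $P$.

If $P$ simulated $Q$, then for some polynomial $r$ the map $x\mapsto\langle\tau_x,0^{r(|x|)}\rangle$ would reduce $(A_0,A_1)$ to $(U_0,U_1)$. This contradicts lemma \ref{noreduction}.
\end{proof}

The next theorem derives the finite version of the second incompleteness theorem from the provability of a lower bound.

\begin{theorem}\label{godel}
Let $T\in\T$. Suppose that some hitting sentence $\eta$ for $\Co\NEXP$ is provable in $T$ or in $\EA$. Then the sentences $Con_{T+Con_T}(\bar n)$ have no $T$-proofs of size polynomial in $n$.
\end{theorem}
\begin{proof}
Put $S=T+Con_T$ and
\begin{align*}
U_0&=\{\langle\phi,0^s\rangle:\phi\text{ has a $T$-proof of length at most }s\},\\
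U_1&=\{\langle\phi,0^s\rangle:\neg\phi\text{ has a $T$-proof of length at most }s\}.
\end{align*}
These $\NP$ sets are disjoint, and $\EA+Con_T$ proves it. Apply section \ref{construction}. Let $N_i$ be the machine for $Z$ described in lemma \ref{complexity}, with $i$ so large that its clock provably does not interrupt it. Put $I'=\{n\in I:g(n)\geq i\}$. Let $\alpha_0,\alpha_1$ be the natural $\Sigma^b_1$ definitions of $A_0,A_1$, and let $\delta(x)$ be $\neg(\alpha_0(x)\land\alpha_1(x))$.

The proofs of lemmas \ref{kernel}, \ref{small} and \ref{disjoint} concern finite sets of elementary size that are defined by elementary predicates. The probability argument is a count of colorings. So these proofs formalize in $\EA$, and
\[
\EA+\eta+Con_T\vdash\forall x\,\delta(x).
\]
Let $\pi$ be $\eta\land Con_T$ if $T\vdash\eta$, and $Con_T$ otherwise. In both cases $\pi$ is $\Pi_1$, $S\vdash\pi$, and $\EA+\pi\vdash\forall x\,\delta(x)$.

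We remove exponentiation by the usual compactness argument (see \cite{wp87,hp93}). We claim that for some $k$,
\begin{equation}\label{cut}
\s+\pi\vdash\forall x\,(2^x_k\text{ exists}\to\delta(x)).
\end{equation}
Otherwise some model of $\s+\pi$ has an element $a$ such that $\neg\delta(a)$ holds and $2^a_k$ exists for every standard $k$. The elements bounded by one of these towers form an initial substructure closed under exponentiation. Bounded formulas are absolute for it, so it satisfies $\EA+\pi+\neg\delta(a)$. This is impossible, and \eqref{cut} follows.

Fix an $S$-proof of the sentence in \eqref{cut}, and reason in $T$. If $\neg\delta(x)$, then theorem \ref{known} gives polynomial size proofs of $\alpha_0(\bar x)\land\alpha_1(\bar x)$ and of ``$2^{\bar x}_k$ exists''. Together with the fixed proof they give an $S$-proof of a contradiction. Hence, for some polynomial $p$,
\[
T\vdash\forall x\,\bigl(Con_S(p(|x|))\to\delta(x)\bigr).
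\]

Now suppose that $Con_S(\bar n)$ has $T$-proofs of size polynomial in $n$. Then $\delta(\bar x)$ has $T$-proofs of size polynomial in $|x|$. If $x\in A_0$, then $\alpha_0(\bar x)$ has a polynomial size $T$-proof by theorem \ref{known}. If $x\in A_1$, then the same holds for $\alpha_1(\bar x)$, and therefore for $\neg\alpha_0(\bar x)$. So for some polynomial $r$ the map $x\mapsto\langle\alpha_0(\bar x),0^{r(|x|)}\rangle$ reduces $(A_0,A_1)$ to $(U_0,U_1)$. This contradicts lemma \ref{noreduction}.
\end{proof}

Theorem \ref{godel} has two immediate consequences.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item If $\hit(\Co\NEXP)$ holds effectively, then there is one true $\Pi_1$ sentence such that Pudl\'ak's finite consistency conjecture holds for every $T\in\T$ that proves it.
\item If $\EA$ proves a hitting sentence for $\Co\NEXP$, then the conjecture holds for every $T\in\T$.
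\end{enumerate}
\end{corollary}

\section{Relativized worlds}

We first show that the hypothesis cannot be refuted by a relativizing argument.

\begin{theorem}\label{random}
Relative to a random oracle, with probability $1$, both $\hit(\NEXP)$ and $\hit(\Co\NEXP)$ hold effectively.
\end{theorem}
\begin{proof}
Fix $\C\in\{\NEXP,\Co\NEXP\}$. For $n\geq2$ let $m(n)=\lfloor\sqrt{\log n}\rfloor$ and $g(n)=\lfloor\log m(n)\rfloor$. Let $I=\{2^{4^j}:j\geq1\}$. Consider a large $n=2^{4^j}$, so that $m=2^j$ and $g(n)=j$. Put $K=2^n$.

To each $x\in\{0,1\}^n$ assign a \emph{block} of $W$ words, each consisting of $K$ oracle bits. Bit $l$ of word $w$ is the answer to the query $\langle1^n,x,w,l\rangle$. A block is \emph{occupied} if one of its words is $0^K$, and \emph{empty} otherwise. We choose $W$ and $L_n$ as follows.
\begin{enumerate}
\item If $\C=\NEXP$, let $W=\lfloor2^Km/(3K)\rfloor$, and let $L_n$ consist of the strings with occupied blocks.
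\item If $\C=\Co\NEXP$, compute an integer $W$ with $|W2^{-K}-\ln(3K/m)|\leq0.1$, and let $L_n$ consist of the strings with empty blocks.
\end{enumerate}
Let $L$ be empty at lengths outside $I$. Occupation can be certified in time $2^{O(n)}$, so $L\in\C$ relative to the oracle.

In both cases $|L_n|$ is binomially distributed, with mean between $m/4$ and $m/2$ and variance $\Theta(m)$. Hence
\begin{equation}\label{binomial}
\Pr[|L_n|>m]=O(1/m),\qquad\max_c\Pr[|L_n|=c]=O(1/\sqrt m).
\end{equation}
In both cases a block is occupied with probability at least $1/K$.

Fix $i\leq j$. Let $E$ be the event that $|Z^i_n|\leq5^m$ and $L_n\subseteq Z^i$. To bound its probability, we couple oracles $R_0,\dots,R_m$ by making the following independent choices:
\begin{enumerate}
\item a uniformly random ordering $x_1,\dots,x_K$ of $\{0,1\}^n$;
\item for each $x$, an empty version of its block, whose words are uniform among the nonzero words;
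\item for each $x$, a set $D_x$ distributed as the set of positions of zero words in a random block, conditioned on being nonempty;
\item all oracle bits outside these blocks.
\end{enumerate}
The occupied version of the block of $x$ is obtained from the empty version by setting the words at positions in $D_x$ to zero. In $R_c$ we use the versions that make $L_n=\{x_1,\dots,x_c\}$. Then $R_c$ is distributed as a random oracle conditioned on $|L_n|=c$. Each position belongs to $D_x$ with probability at most $K2^{-K}$.

Let $c<d\leq m$, and suppose that $E$ holds for both $R_c$ and $R_d$. Put $x=x_{c+1}$. Then $x\in Z^i$ relative to $R_d$. There are two cases.
\begin{enumerate}
\item Also $x\in Z^i$ relative to $R_c$. Given $R_c$, the string $x$ is uniform among $K-c$ strings. So this case has probability at most $5^m/(K-m)$.
\item $x\notin Z^i$ relative to $R_c$. Let $R^-$ be the one of $R_c,R_d$ with fewer occupied blocks, and let $R^+$ be the other. For either choice of $\C$, the machine $N_i$ accepts $x$ relative to $R^-$ and rejects it relative to $R^+$. Condition on the ordering and on $R^-$, and fix an accepting path. The sets $D_{x_{c+1}},\dots,D_{x_d}$ are independent of these data, and the path must query a word changed by one of them. So this case has probability at most $2^{n^j+j}K2^{-K}$.
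\end{enumerate}
Since $j\leq\log\log n$, the two bounds add up to at most $(m+1)^{-2}$ for large $n$.

Let $X$ be the number of $c\leq m$ such that $E$ holds for $R_c$. From $X\leq1+\binom X2$ we get $\mathbb{E}X\leq2$. By \eqref{binomial},
\[
\Pr[E\text{ and }|L_n|\leq m]=\sum_{c=0}^m\Pr[|L_n|=c]\,\Pr[E\text{ holds for }R_c]=O(1/\sqrt m).
\]
Thus the probability that $|L_n|>m$, or that $E$ holds for some $i\leq j$, is $O(j2^{-j/2})$. This is summable over $j$. By the Borel--Cantelli lemma, with probability $1$ it happens for only finitely many $n\in I$. After we remove them from $I$, the set $L$ is very sparse and its hitting sentence is true.
\end{proof}

The proof also suggests unrelativized candidates for $L$: replace the words of the oracle by the values of an explicit hash function.

It is natural to ask whether $L_n\not\subseteq Z$ could be weakened to $L_n\neq Z_n$ in the hypothesis, which would turn it into an almost everywhere separation of $\Co\NEXP$ from $\NEXP$. The proof of theorem \ref{main} relativizes. The next theorem shows that no relativizing proof derives $\disj\NP_c$ from the weaker hypothesis.

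\begin{theorem}\label{exact}
There is an oracle relative to which both of the following hold:
\begin{enumerate}
\item For some scale $(I,m)$ and some very sparse $L\in\Co\NEXP$, every $Z\in\NEXP$ satisfies $L_n\neq Z_n$ for all but finitely many $n\in I$.
\item $\disj\NP$ has a complete pair.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m(n)=\lfloor\sqrt{\log n}\rfloor$ and $I=\{n_1,n_2,\dots\}$, where $n_1=16$ and $n_{j+1}=2^{2^{n_j}}$. For each $n\in I$ choose $c_n\in\{0,\dots,m\}$ and $w_{n,1},\dots,w_{n,m}\in\{0,1\}^{2^n}$ uniformly and independently. Put
\[
G=\{\langle1^n,l,w_{n,l}\rangle:n\in I,\ 1\leq l\leq c_n\}.
\]
The oracle is $H\oplus G$, where $H$ is $\mathsf{PSPACE}$-complete.

For $n\in I$ and $l\leq m$, put the $l$-th string of length $n$ into $L$ iff $G$ has no element of the form $\langle1^n,l,w\rangle$. Then $L$ is very sparse and belongs to $\Co\NEXP$ relative to the oracle.

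Fix $N_i$ and a large $n\in I$, and let $G_c$ be the set obtained by taking $c_n=c$. Suppose that $N_i$ accepts exactly $L_n$ at length $n$ for both $G_c$ and $G_d$, where $c<d$. Then it accepts the $d$-th string for $G_c$ and rejects it for $G_d$. Its first accepting path for $G_c$ must therefore query an element of $G_d\setminus G_c$. This has probability at most $2^{n^i+i}2^{-2^n}$. As in the previous proof, the expected number of values $c$ for which $N_i$ is correct is at most $2$. So $N_i$ is correct at length $n$ with probability at most $2/(m+1)$. This is summable over $I$, and statement 1 holds with probability $1$.

Statement 2 holds for every choice of $G$. We use the familiar method of learning a sparse oracle from accepting paths (cf.\ \cite{rac82}). Consider an input $\langle M_0,M_1,x,0^s\rangle$, where $M_0,M_1$ are nondeterministic oracle machines that we run on $x$ for $s$ steps. Let $n\in I$ be largest with $2^n\leq s$, or $n=n_1$ if there is none. Elements of $G$ belonging to larger members of $I$ are too long to be queried. Those belonging to smaller members can be found by exhaustive search in poly time; let $V$ be the set of them. Now repeat the following step.

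Using $H$, find the first pair $(a,\rho)$ such that $\rho$ is an accepting path of $M_a$ relative to $H\oplus V$.
\begin{enumerate}
\item If there is one, compare the answers on $\rho$ with $G$. If all are correct, output $a$. Otherwise $\rho$ queries an element of $G\setminus V$. Add the first such element to $V$.
\item If there is none, take the least $l\leq m$ such that $V$ has no element $\langle1^n,l,w\rangle$. Guess $w\in\{0,1\}^{2^n}$, check that $\langle1^n,l,w\rangle\in G$, and add this element to $V$. Halt without output if there is no such $l$ or the check fails.
\end{enumerate}
There are at most $m+1$ rounds. Each guess has at most one correct value, so at most one computation produces an output. Hence the sets $U_a$ of inputs with output $a$, for $a\in\{0,1\}$, form a disjoint $\NP$ pair relative to the oracle.

If the output is $a$, then $M_a$ accepts $x$ relative to $H\oplus G$. Conversely, suppose one of the two machines accepts. Whenever the second case occurs, $V$ must miss an element of $G$ belonging to $n$. The least missing index is then at most $c_n$, so the guess can succeed. Thus there is an output. It follows that if $M_0,M_1$ run in polynomial time $p$ and accept disjoint sets, then $x\mapsto\langle M_0,M_1,x,0^{p(|x|)}\rangle$ reduces their pair to $(U_0,U_1)$.
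\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bo65} B. Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.} 16, 1965.

\bibitem{bu86} S. R. Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem{cf10} Y. Chen and J. Flum. On p-optimal proof systems and logics for PTIME. \emph{ICALP}, 2010.

\bibitem{do20} T. Dose. An oracle separating conjectures about incompleteness in the finite domain. \emph{Theoret. Comput. Sci.} 809, 2020.

\bibitem{dg19} T. Dose and C. Gla{\ss}er. NP-completeness, proof systems, and disjoint NP-pairs. ECCC TR19-050, 2019.

\bibitem{eg26a} F. Egidy. The SPARSE-relativization framework and applications to optimal proof systems. arXiv:2602.02294, 2026.

\bibitem{eg26b} F. Egidy. Recursive jump operators and optimal proof systems. arXiv:2606.01242, 2026.

\bibitem{eeg22} A. Ehrmanntraut, F. Egidy and C. Gla{\ss}er. Oracle with $\mathrm{P=NP\cap coNP}$, but no many-one completeness in UP, DisjNP, and DisjCoNP. arXiv:2203.11079, 2022.

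\bibitem{el75} P. Erd\H{o}s and L. Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{flm09} L. Fortnow, J. H. Lutz and E. Mayordomo. Inseparability and strong hypotheses for disjoint NP pairs. arXiv:0902.2674, 2009.

\bibitem{fu84} Z. F\"uredi. Geometrical solution of an intersection problem for two hypergraphs. \emph{European J. Combin.} 5, 1984.

\bibitem{gssz04} C. Gla{\ss}er, A. L. Selman, S. Sengupta and L. Zhang. Disjoint NP-pairs. \emph{SIAM J. Comput.} 33, 2004.

\bibitem{hp93} P. H\'ajek and P. Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{kh22} E. Khaniki. New relations and separations of conjectures about incompleteness in the finite domain. \emph{J. Symbolic Logic} 87, 2022. arXiv:1904.01362.

\bibitem{kh24} E. Khaniki. Jump operators, interactive proofs and proof complexity generators. \emph{FOCS}, 2024.

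\bibitem{kmt03} J. K\"obler, J. Messner and J. Tor\'an. Optimal proof systems imply complete sets for promise classes. \emph{Inform. and Comput.} 184, 2003.

\bibitem{kr24} J. Kraj\'\i\v{c}ek. On the existence of strong proof complexity generators. \emph{Bull. Symbolic Logic} 30, 2024.

\bibitem{kp89} J. Kraj\'\i\v{c}ek and P. Pudl\'ak. Propositional proof systems, the consistency of first order theories and the complexity of computations. \emph{J. Symbolic Logic} 54, 1989.

\bibitem{kr10} S. Kritchman and R. Raz. The surprise examination paradox and the second incompleteness theorem. \emph{Notices Amer. Math. Soc.} 57, 2010.

\bibitem{pu85} P. Pudl\'ak. Cuts, consistency statements and interpretations. \emph{J. Symbolic Logic} 50, 1985.

\bibitem{pu86} P. Pudl\'ak. On the length of proofs of finitistic consistency statements in first order theories. In \emph{Logic Colloquium '84}, North-Holland, 1986.

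\bibitem{pu17} P. Pudl\'ak. Incompleteness in the finite domain. \emph{Bull. Symbolic Logic} 23, 2017.

\bibitem{rac82} C. Rackoff. Relativized questions involving probabilistic algorithms. \emph{J. ACM} 29, 1982.

\bibitem{ra94} A. A. Razborov. On provably disjoint NP-pairs. ECCC TR94-006, 1994.

\bibitem{ru97} S. Rudich. Super-bits, demi-bits, and NP/qpoly-natural proofs. \emph{RANDOM}, 1997.

\bibitem{wp87} A. J. Wilkie and J. B. Paris. On the scheme of induction for bounded arithmetic formulas. \emph{Ann. Pure Appl. Logic} 35, 1987.

\end{thebibliography}
\end{document}
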